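\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Energy distribution of two-dimensional defocusing waves for every power $p>1$\footnote{MSC classes: 35L05, 35L71.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in the plane. For every $p>1$ and every finite-energy solution, the inward energy tends to zero and the energy travels at asymptotically the speed of light. If the energy of the data has a finite moment of order $\kappa<\min\{2,(p-1)/2\}$, then the inward energy is $o(t^{-\kappa})$. This range is optimal for $p>3$, and optimal up to the endpoint for $p=3$. For $p<\sqrt5$ and localized data we prove a decay rate strictly faster than $t^{-(p-1)/2}$. We deduce scattering for non-radial data when $p>2\sqrt5-1$ and $\kappa>8/(p+3)$, and for radial data in the sharp range $p>3$.
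\end{abstract}

\section{Introduction}
The subject of this paper is the long-time behaviour of real-valued solutions to
\[
 \left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u,&(x,t)\in\R^2\times\R;\\
 (u,u_t)|_{t=0}=(u_0,u_1),&\end{array}\right.\tag{CP1}
\]
where $p>1$. The energy density and the conserved energy are
\[
 e=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac{|u|^{p+1}}{p+1},\qquad E=\int_{\R^2}e(x,t)\,dx.
\]
We write $e_0=e(\cdot,0)$ and measure the localization of the data by
\[
 E_\kappa=\int_{\R^2}(1+|x|^\kappa)\,e_0\,dx .
\]

\subsection{Background}
Data of finite energy give a unique global solution \cite{GV85}. Scaling preserves the $\dot H^{s_p}\times\dot H^{s_p-1}$ norm, where $s_p=\frac{p-3}{p-1}$, and $p=5$ is the conformal power.

\paragraph{Previous results in higher dimensions}
Shen \cite{Shen} developed a theory of inward and outward energy in dimension $3$. Li and Shen \cite{LS} proved that the inward energy of finite-energy solutions vanishes when $d\ge3$ and $1+\frac2{d-1}<p<1+\frac4{d-1}$. Yang \cite{Yang} obtained decay and scattering for weighted data in dimensions $d\geq 3$, using the $r$-weighted multipliers of Dafermos and Rodnianski \cite{DR}. In dimension $2$ these multipliers produce a zeroth-order term of the wrong sign.

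\paragraph{Previous results in dimension 2}
The classical results \cite{GP,GV87} rest on the conformal identity and need $E_2<\infty$. Two later works are closest to ours.

Wei and Yang \cite{WY2} proved that $\int|u|^{p+1}dx\lesssim t^{-(p-1)/2}$ if $1<p\le5$ and $E_2<\infty$. For such data they obtained scattering in the critical space and the energy space when $p>1+\sqrt8$. With one more derivative on the data, they obtained scattering in the energy space when $p>2\sqrt5-1$.

Li, Shen and Wei \cite{LSW} treated slowly decaying data. They proved parts (a) and (b) of Theorem \ref{T1} below for $p>3$. They proved the rate $o(t^{-\kappa})$ for $p>3$ and $\kappa<\min\{1,(p-3)/2\}$. They deduced scattering for $p>5$ and $\kappa>\frac{3p+5}{4p}$, and radial scattering for $p>1+2\sqrt3$ and $\kappa=\frac4{p+1}$.

\subsection{Motivation and main idea}
The decay rate in \cite{LSW} degenerates at $p=3$. The estimate of \cite{WY2} holds for small $p$, but gives no information on general finite-energy data. We look for one statement that covers all powers and all finite-energy data, with the correct rate.

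\paragraph{Notations}
Let $r=|x|$, $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$, and let $\sn=r^{-1}\partial_\theta$ be the angular derivative. Put
\[
 q=\frac{p-1}2,\qquad \kappa_p=\min\{2,q\},\qquad F=F(u)=\frac{|u|^{p+1}}{p+1},\qquad P(t)=\int_{\R^2}F\,dx .
\]
The inward energy density and the inward energy are
\[
 e_-=e+u_tu_r=\frac12|u_t+u_r|^2+\frac12|\sn u|^2+F,\qquad E_-(t)=\int_{\R^2}e_-\,dx .
\]
We state everything for $t\to+\infty$. Time reversal gives the statements for $t\to-\infty$, with $u_t-u_r$ in place of $u_t+u_r$.

\paragraph{Main idea}
We use three multipliers.
\begin{itemize}
\item For small $p$ we join a Morawetz multiplier \cite{Mo} in $r<1+\eps t$ to the multiplier $r^\gamma L$ of \cite{DR,Yang} outside. If $\gamma<2/(p+1)$, the energy alone controls all zeroth-order terms.
\item For $p>2$ we start from the conformal current that Wei and Yang \cite{WY2} attach to a null plane $t=x\cdot\omega$, and from their idea of weighting it by a power of $t-x\cdot\omega$. We cut this weight off at height $\eps(t+r)$ and average over $\omega$. The cut-off removes the need for $E_2<\infty$. Its error comes from a set of directions of measure $O(\eps^{1/2})$, and the remaining directions absorb it.
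\item For $p<\sqrt5$ we write the equation in coordinates in which it is a one-dimensional wave equation with a harmless transverse term. We then adapt the one-dimensional multipliers of Wei and Yang \cite{WY1}.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{T1}
Let $p>1$, and let $u$ be a finite-energy solution to {\rm(CP1)}.
\begin{itemize}
\item[(a)] We have $\displaystyle\lim_{t\to+\infty}\int_{|x|<t}\frac{t-|x|}{t}\,e(x,t)\,dx=0$.
\item[(b)] We have $\displaystyle\lim_{t\to+\infty}\int_{\R^2}\big(|u_r+u_t|^2+|\sn u|^2+|u|^{p+1}\big)dx=0$.
\item[(c)] If $E_\kappa<\infty$ for some $0<\kappa<\kappa_p=\min\{2,\frac{p-1}2\}$, then
\[
 \lim_{t\to+\infty}t^\kappa E_-(t)=0,\qquad
 \lim_{t\to+\infty}t^\kappa\int_{|x|<t}\Big(\frac{t-|x|}{t}\Big)^{j}e(x,t)\,dx=0 .
\]
Here $j=1$ if $\kappa<1$, and $j=2$ if $\kappa\ge1$.
\item[(d)] If $p>3$, there are smooth compactly supported data with $\liminf_{t\to+\infty}t^{\kappa_p}E_-(t)>0$. If $p=3$, there are such data with $\limsup_{t\to+\infty}t^{\kappa}E_-(t)=\infty$ for all $\kappa>\kappa_p=1$.
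\end{itemize}
\end{theorem}

Part (d) suggests that $(p-1)/2$ might be the true decay exponent of localized solutions for every $p<5$. This is false for small $p$.

\begin{theorem}\label{T2}
Let $1<p<\sqrt5$ and $E_1<\infty$. Then for $t\ge1$,
\[
 E_-(t)+\int_{|x|<t}\frac{t-|x|}{t}\,e(x,t)\,dx\le Ct^{-\gamma_p},
\]
where $C$ depends only on $p$ and $E_1$, and
\[
 \gamma_p=\frac{p-1}2+\frac{\big((p+1)\sqrt{(3-p)/2}-2\big)^2}{(p-1)(p+3)}>\frac{p-1}{2}.
\]
\end{theorem}

Let $\mathbf S_L$ be the free wave propagator. We say that $u$ \emph{scatters in} $\dot H^s\times\dot H^{s-1}$ if $\mathbf S_L(-t)(u(t),u_t(t))$ converges in this space as $t\to+\infty$.

\begin{theorem}\label{T3}
Let $u$ be a solution to {\rm(CP1)} with $E_\kappa<\infty$.
\begin{itemize}
\item[(a)] If $p>2\sqrt5-1$ and $\kappa>\frac8{p+3}$, then $u$ scatters in $\dot H^1\times L^2$.
\item[(b)] If $p>1+\sqrt8$ and $\kappa>\max\{\frac8{p+3},\frac4{p-1}\}$, then $u$ scatters in $\dot H^s\times\dot H^{s-1}$ for all $s\in[s_p,1]$.
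\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
If $p>3$, then every radial solution with $E_\kappa<\infty$ for some $\kappa>\frac4{p+1}$ scatters in $\dot H^1\times L^2$. If $1<p\le3$, then no nonzero finite-energy solution, radial or not, scatters in $\dot H^1\times L^2$.
\end{theorem}

\begin{remark}
Theorem \ref{T2} improves both the rate and the hypothesis of \cite[Theorem 1]{WY2} for $p<\sqrt5$. Theorem \ref{T3} reaches the same powers as \cite{WY2}, with weights of order less than $2$ and no extra derivative. For $p>5$ its threshold $\frac8{p+3}$ is smaller than the threshold $\frac{3p+5}{4p}$ of \cite{LSW}, and it tends to $0$ as $p\to\infty$. Theorem \ref{T4} lowers the radial threshold $p>1+2\sqrt3$ of \cite{LSW} to the sharp value $3$; that paper also covers the endpoint $\kappa=\frac4{p+1}$ in its range.
\end{remark}

\begin{remark}
We do not determine the optimal decay exponent for $1<p<3$, nor the endpoint $\kappa=1$ for $p=3$. We also leave open non-radial scattering for $3<p\le2\sqrt5-1$, and scattering under the sole assumption of finite energy.
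\end{remark}

\paragraph{The structure of this work}
Section 2 collects standard facts. Section 3 proves the weighted estimates. Section 4 proves Theorem \ref{T1}(a)--(c) and Theorem \ref{T2}. Section 5 treats non-radial scattering. Section 6 treats radial scattering and proves Theorem \ref{T1}(d).

\section{Preliminary Results}
We derive the multiplier inequalities for smooth compactly supported data. The solution then has compact support in $x$ and belongs to $C_tH^2\cap C^1_tH^1$, which justifies the integrations by parts and the traces on cones. The resulting fixed-time inequalities extend to general data by cutting off and mollifying the data, using continuous dependence in $H^1_{loc}\times L^2_{loc}$ and Fatou's lemma.

\paragraph{Energy flux}
Integrating $\partial_te=\dv(u_t\nabla u)$ gives, for $t,R\ge0$ and $\eta\in\R$,
\begin{gather}
 \int_{r>R+t}e(x,t)\,dx\le\int_{r>R}e_0\,dx,\qquad
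 \int_{r>-\eta}e_-(x,r+\eta)\,dx\le\int_{r>-\eta}e_0\,dx,\label{flux}\\
 \int_{r<t}(t-r)\,e(x,t)\,dx=\int_0^t\!\int_{r<t'}e_-(x,t')\,dx\,dt'.\label{delay}
\end{gather}
Integrating the second inequality of \eqref{flux} in $\eta$ gives
\begin{equation}\label{strip}
 \iint_{0<t<r}e_-\,dx\,dt\le\int r e_0\,dx,\qquad \iint_{t>0,\ |t-r|<R}e_-\,dx\,dt\le2RE .
\end{equation}

\begin{lemma}\label{ineq}
Let $f\in\dot H^1\cap L^{p+1}(\R^2)$, $\kappa>0$ and $p+1\le m<\infty$. Then
\begin{gather}
 \int\frac{f^2}{(1+r)^2}\,dx\lesssim\|f\|_{p+1}^2,\qquad \int r^{\kappa-2}f^2\,dx\lesssim\int r^\kappa|\nabla f|^2dx,\label{hardy}\\
 \|f\|_m^m\lesssim\|f\|_{p+1}^{p+1}\big(\|\partial_1f\|_2\|\partial_2f\|_2\big)^{(m-p-1)/2}.\label{GN}
\end{gather}
If $f$ is radial, then
\begin{equation}\label{rad}
 r|f(r)|^{(p+3)/2}\lesssim\|f\|_{p+1}^{(p+1)/2}\|\nabla f\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is H\"older's. If the right side of the second is finite, then on almost every ray $f$ has a limit at infinity. This limit is zero because $f\in L^{p+1}$, so the one-dimensional Hardy inequality applies.

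For \eqref{GN}, apply the Gagliardo--Nirenberg inequality $\|f\|_m^m\lesssim\|f\|_{p+1}^{p+1}\|\nabla f\|_2^{m-p-1}$ to $f(\delta x_1,x_2/\delta)$ and optimize in $\delta$. For \eqref{rad}, integrate $\partial_r|f|^{(p+3)/2}$ from $r$ to $\infty$ and use Cauchy--Schwarz.
\end{proof}

In particular, a finite-energy solution is bounded in $L^m_x$ for $p+1\le m<\infty$.

\begin{proposition}[Strichartz estimates \cite{GV95}]\label{str}
Let $2\le m_i\le\infty$, $2\le n_i<\infty$ and $\frac2{m_i}+\frac1{n_i}\le\frac12$ for $i=1,2$. Suppose that $\frac1{m_1}+\frac2{n_1}=1+\rho_1-s$ and $\frac1{m_2}+\frac2{n_2}=\rho_2+s$. Then on any time interval containing $t_0$,
\begin{multline*}
 \|(u,u_t)\|_{L^\infty(\dot H^s\times\dot H^{s-1})}+\big\||\nabla|^{\rho_1}u\big\|_{L^{m_1}L^{n_1}}\\
 \lesssim\|(u,u_t)(t_0)\|_{\dot H^s\times\dot H^{s-1}}+\big\||\nabla|^{-\rho_2}(\partial_t^2-\Delta)u\big\|_{L^{m_2'}L^{n_2'}}.
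\end{multline*}
\end{proposition}

\begin{proposition}[Radiation field; \cite{Fr}, {\cite[Theorem 2.6]{LSW}}]\label{radiation}
Let $\tilde u$ be a nonzero free wave with data in $\dot H^1\times L^2$. There is a nonzero $G\in L^2(\R\times\mathbb S^1)$ such that $r^{1/2}\tilde u_r-G(r-t,\theta)\to0$ in $L^2(dr\,d\theta)$ as $t\to+\infty$.
\end{proposition}

\section{Morawetz-type Identities and Estimates}
In this section the implicit constants depend only on $p$ and $\gamma$.

\subsection{A multiplier for small powers}

\begin{proposition}\label{small}
Let $0<\gamma<\min\{q,\frac2{p+1}\}$. Then for $T\ge1$,
\[
 E_-(T)\lesssim\int\min\Big\{1,\frac{1+r}T\Big\}^\gamma e_0\,dx+T^{-\gamma}E^{\frac12+\frac1{p+1}}.
\]
\end{proposition}
\begin{proof}
Let $a$, $b$ and $\chi=\frac b{2r}+k$ be Lipschitz functions of $(t,r)$, and put
\[
 I(t)=\int(ae+bu_tu_r+\chi uu_t)\,dx .
\]
The equation and integration by parts give
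\begin{equation}\label{Iprime}
 I'(t)=\int(a_te+b_tu_tu_r-\mathcal B)\,dx+\int u(\chi_tu_t-\chi_ru_r)\,dx,
\end{equation}
where
\begin{align*}
 \mathcal B={}&a_ru_tu_r+\Big(\frac{b_r}2-k\Big)u_t^2+\Big(\frac{b_r}2+k\Big)u_r^2\\
 &+\Big(\frac br-\frac{b_r}2+k\Big)|\sn u|^2+\Big(\frac{qb}r-b_r+(p+1)k\Big)F .
\end{align*}

\emph{Choice of the coefficients.} Note that $\gamma<1$. Fix a concave $\Psi\in C^2[0,\infty)$ that is linear near $0$, vanishes at $0$, and equals $z^\gamma$ for $z\ge\frac12$. Such a function is obtained by rounding off the corner of $\min\{Mz,z^\gamma\}$ for large $M$. Fix a Lipschitz $\varphi:[0,1]\to[0,1]$ with $\varphi=1$ on $[0,\frac12]$ and $\varphi(1)=0$. For $0\le t\le T$ let $R=1+\eps t$, with $\eps\in(0,1)$ to be chosen. Define
\[
 \begin{array}{llll}
 a=R^\gamma,& b=R^\gamma\Psi(r/R),& k=\varphi(r/R)\,b_r/(p+1),&\text{if }r\le R;\\[3pt]
 a=\min\{r,1+T\}^\gamma,& b=a,& k=0,&\text{if }r\ge R.
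 \end{array}
\]

\emph{The region $r>R$.} Here $a_t=b_t=0$ and $0\le b_r\le\gamma b/r$. Hence
\[
 \mathcal B=\frac{b_r}2|Lu|^2+\Big(\frac br-\frac{b_r}2\Big)|\sn u|^2+\Big(\frac{qb}r-b_r\Big)F\ge0 .
\]

\emph{The region $r<R$.} Here $a_r=0$ and $0\le k\le b_r/(p+1)$, and concavity gives $b/r\ge b_r\ge\gamma R^{\gamma-1}$. The coefficient of $F$ equals $qb/r$ if $r\le R/2$, and it is at least $(q-\gamma)b/r$ if $r\geq R/2$. Thus $\mathcal B\gtrsim R^{\gamma-1}e$, uniformly in $\eps$. Since $|a_t|+|b_t|\lesssim\eps R^{\gamma-1}$, we can fix $\eps=\eps(p,\gamma)$ so that the first integral in \eqref{Iprime} is nonpositive.

\emph{The zeroth-order terms.} We have $|\chi|\lesssim(R+r)^{\gamma-1}$ and $|\chi_t|+|\chi_r|\lesssim(R+r)^{\gamma-2}$. For $j=1,2$, H\"older's inequality with exponents $\frac{2(p+1)}{p-1}$, $p+1$ and $2$ gives
\[
 \int(R+r)^{\gamma-j}|u|\,|\nabla_{t,x}u|\,dx\lesssim R^{\gamma-\frac2{p+1}+1-j}E^{\frac12+\frac1{p+1}}.
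\]
Here we used $\gamma<\frac2{p+1}$. For the same reason, the right side is bounded in $t$ if $j=1$, and integrable in $t$ if $j=2$. Therefore
\[
 \int(ae+bu_tu_r)\,dx\Big|_{t=T}\le\int(ae+bu_tu_r)\,dx\Big|_{t=0}+CE^{\frac12+\frac1{p+1}}.
\]
Since $0\le b\le a$ and $e_-\le2e$, we have $\frac12ae_-\le ae+bu_tu_r\le2ae$. Finally, $a\ge(\eps T)^\gamma$ at $t=T$, and $a\le\min\{1+r,2T\}^\gamma$ at $t=0$.
\end{proof}

\subsection{Averaged conformal currents}
Let $\omega\in\mathbb S^1$, and let $\omega^\perp$ be its rotation by $\pi/2$. Write $\partial_1=\omega\cdot\nabla$, $\partial_2=\omega^\perp\cdot\nabla$, $\lambda=t-x\cdot\omega$ and $x_2=x\cdot\omega^\perp$. Put
\[
 A=x_2(\partial_t+\partial_1)u+\lambda\partial_2u,\qquad B=\lambda(\partial_t-\partial_1)u+x_2\partial_2u+u .
\]
In the frame $(\partial_t,\partial_1,\partial_2)$ define
\[
 J_\omega=\Big(\frac{A^2+B^2}2,\ \frac{B^2-A^2}2,\ -AB\Big)+FX_\omega,\qquad X_\omega=(\lambda^2+x_2^2,\ x_2^2-\lambda^2,\ 2\lambda x_2).
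\]
Up to a divergence-free term, this is the conformal current used in \cite{WY2}. From now on $\dv$ is the space-time divergence. A superscript $0$ denotes the time component and a superscript $r$ the radial component. Let $S=t\partial_t+r\partial_r$, $Z=x\partial_t+t\nabla$, $\Omega=\partial_\theta$, and
\[
 \mathcal C=|Su+u|^2+|Zu|^2+|\Omega u|^2+2(t^2+r^2)F .
\]

\begin{lemma}\label{current}
The vector $J_\omega$ is future-directed and causal, that is, $J_\omega^0$ is at least the length of its spatial part. Moreover,
\[
 \dv J_\omega=(5-p)\lambda F,\qquad J_\omega\cdot\nabla_{t,x}\lambda=A^2+2\lambda^2F .
\]
The sum $J=J_\omega+J_{-\omega}$ does not depend on $\omega$. It satisfies $\dv J=2(5-p)tF$ and
\[
 J^0=\mathcal C,\qquad J^0-J^r=\big((t+r)Lu+u\big)^2+(t-r)^2\big(|\sn u|^2+2F\big).
\]
\end{lemma}
\begin{proof}
Both terms of $J_\omega$ are future-directed null vectors. The formula for $J_\omega\cdot\nabla_{t,x}\lambda$ is immediate. With $N=|u|^{p-1}u$, the equation gives
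\[
 (\partial_t-\partial_1)A-\partial_2B=-x_2N,\qquad(\partial_t+\partial_1)B-\partial_2A=-\lambda N .
\]
Multiply these by $A$ and $B$ and add. The divergence of the first term of $J_\omega$ is then
\[
 -(x_2A+\lambda B)N=-X_\omega F-(p+1)\lambda F .
\]
Since $\dv X_\omega=6\lambda$, the formula for $\dv J_\omega$ follows.

Next, $A=\omega^\perp\cdot Zu-\Omega u$ and $B=Su+u-\omega\cdot Zu$. Adding the currents for $\omega$ and $-\omega$ gives
\[
 J=\big(\mathcal C,\ -2(Su+u)Zu-2\Omega u\,(Zu)^\perp+4txF\big).
\]
The radial component of $Z$ is $r\partial_t+t\partial_r$, its angular component is $t\sn$, and $\Omega=r\sn$. This gives the last identity.
\end{proof}

Define
\[
 Y(t)^2=t^{-2}\int_{r<3t}\mathcal C(x,t)\,dx,\qquad M_\gamma(T)=\int_{r<4T}\big(r^\gamma e_0+r^{\gamma-2}u_0^2\big)dx .
\]

\begin{proposition}\label{conf}
Let $0<\gamma\le2$ and $T>0$. Then
\begin{equation}\label{conf1}
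 T^\gamma Y(T)^2\lesssim M_\gamma(T)+(5-p)_+\int_0^Tt^{\gamma-1}P(t)\,dt .
\end{equation}
If $\frac12<\gamma<\kappa_p$, then
\begin{equation}\label{conf2}
 T^\gamma Y(T)^2\lesssim M_\gamma(T).
\end{equation}
\end{proposition}
\begin{proof}
Let $v=t+r$. A future-directed causal vector $K$ satisfies $K\cdot\nabla_{t,x}v\ge0$. Hence
\[
 \dv(v^{\gamma-2}J)\le2(5-p)_+t^{\gamma-1}F .
\]
Integrate over $\{\delta<t<T,\ v<4T\}$ and let $\delta\to0$. The outgoing flux through $v=4T$ is nonnegative, and $\mathcal C(x,0)\lesssim r^2e_0+u_0^2$. This proves \eqref{conf1}, and also \eqref{conf2} for $p\ge5$.

Now let $p<5$ and $\frac12<\gamma<q$. For $0<\eps<\frac13$ put
\[
 \psi_\omega=\max\{\lambda,\eps v\}^{\gamma-2},\qquad\bar J=\int_{\mathbb S^1}\psi_\omega J_\omega\,d\omega .
\]
This current is future-directed and causal. Since $\lambda\le v$ and $\int J^0_\omega\,d\omega=\pi\mathcal C$, we have
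\[
 \pi v^{\gamma-2}\mathcal C\le\bar J^0\le\pi(\eps v)^{\gamma-2}\mathcal C .
\]
It therefore suffices to find $\eps=\eps(p,\gamma)$ with $\dv\bar J\le0$, and to integrate as before.

Where $\lambda>\eps v$, Lemma \ref{current} gives
\[
 \dv(\psi_\omega J_\omega)=(\gamma-2)\lambda^{\gamma-3}A^2-2(q-\gamma)\lambda^{\gamma-1}F\le-2(q-\gamma)\lambda^{\gamma-1}F .
\]
Where $\lambda<\eps v$, the derivative of the weight contributes a nonpositive term. Thus
\[
 \dv(\psi_\omega J_\omega)\le(5-p)(\eps v)^{\gamma-1}F\,\mathbf 1_{\{0<\lambda<\eps v\}}.
\]
Fix $(x,t)$. The directions with $x\cdot\omega\le-r/2$ fill a third of the circle, and they satisfy $v/2\le\lambda\le v$. On the other hand, if some direction satisfies $0<\lambda<\eps v$, then $t-r<\eps v$ and so $r>v/3$. For all such directions, $x\cdot\omega/r$ lies in a fixed interval of length $\eps v/r\le3\eps$. They therefore form a set of measure $O(\eps^{1/2})$. We obtain
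\[
 \dv\bar J\le\big(-c(q-\gamma)+C\eps^{\gamma-\frac12}\big)v^{\gamma-1}F
\]
with absolute constants $c,C>0$. Since $\gamma>\frac12$, this is nonpositive for small $\eps$.
\end{proof}

The density $\mathcal C$ controls $Su+u$ rather than $Su$. The next lemma deals with this difference. Let
\[
 Q(t)=E_-(t)+t^{-2}\int_{r<3t}\big((t-r)^2e+u^2\big)dx+\int_{r>3t}e\,dx .
\]

\begin{lemma}\label{QY}
For $T>0$,
\[
 Q(T)^{1/2}\lesssim Y(T)+\frac1T\int_0^TY(t)\,dt+\Big(\int_{r>2T}e_0\,dx\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $U(z,t)=t\,u(tz,t)$ for $|z|<3$. Then $\|U(t)\|_{L^2_z}=\|u(t)\|_{L^2(r<3t)}$, which tends to $0$ as $t\to0$. Also $\partial_tU=(Su+u)(tz,t)$, so $\|\partial_tU\|_{L^2_z}\le Y(t)$. Hence
\[
 \|u(T)\|_{L^2(r<3T)}\le\int_0^TY(t)\,dt .
\]
Next,
\[
 (t+r)Lu=Su+\tfrac xr\cdot Zu,\qquad (t-r)\underline Lu=Su-\tfrac xr\cdot Zu,\qquad t|\sn u|\le|Zu| .
\]
It follows that $t^2e_-+(t-r)^2e\lesssim\mathcal C+u^2$ for $r<3t$. In the region $r>3T$ we use $e_-\le2e$ and \eqref{flux}.
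\end{proof}

\section{Energy Distribution}
From now on the implicit constants may depend on the data, unless stated otherwise.

\subsection{Proof of Theorem \ref{T1}(a)--(c)}
Let $0\le\kappa<\kappa_p$ and $E_\kappa<\infty$. The value $\kappa=0$ corresponds to finite energy. Put $h=e_0+(1+r)^{-2}u_0^2$. By \eqref{hardy}, $(1+r)^\kappa h$ is integrable. Fix $\gamma\in(\kappa,\kappa_p)$, with $\gamma>\frac12$ if $p>2$, and let
\[
 \mathcal D(T)=T^{-\gamma}+\int\min\Big\{1,\frac{1+r}T\Big\}^\gamma h\,dx .
\]
The function $T^\kappa\min\{1,(1+r)/T\}^\gamma$ is at most $(1+r)^\kappa$, and it tends to $0$ pointwise as $T\to\infty$. By dominated convergence, $T^\kappa\mathcal D(T)\to0$.

If $p\le2$, then $\gamma<q\le\frac12<\frac2{p+1}$. Proposition \ref{small} gives $E_-(T)\lesssim\mathcal D(T)$ for $T\ge1$.

If $p>2$, then \eqref{conf2} gives $Y(t)^2\lesssim t^{-\gamma}M_\gamma(T)$ for $0<t\le T$. Since $\gamma<2$, Lemma \ref{QY} yields
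\[
 Q(T)\lesssim T^{-\gamma}M_\gamma(T)+\int_{r>2T}e_0\,dx\lesssim\mathcal D(T),\qquad T\ge1 .
\]
In the last step, $\int_{r<1}r^{\gamma-2}u_0^2\,dx$ is finite because $u_0\in L^m$ for all large $m$. Thus
\begin{equation}\label{Qdecay}
 Q(t)=o(t^{-\kappa})\qquad\text{if }p>2 .
\end{equation}

In both cases $E_-(t)=o(t^{-\kappa})$. This is (b) and the first limit in (c). For $\kappa<1$, the identity \eqref{delay} then gives (a) and the second limit in (c). For $\kappa\ge1$ we have $p>3$, and the second limit is contained in \eqref{Qdecay}. \qed

\subsection{Proof of Theorem \ref{T2}}
In this subsection the constants depend only on $p$ and $E_1$.

\paragraph{Step 1: the exterior of the light cone}
We have $\dv\big((1+t+r)^{-1}J\big)\le2(5-p)F$. Integrate this over $\{0<t<\min\{r,T\}\}$. By Lemma \ref{current}, \eqref{strip} and \eqref{hardy},
\[
 \int_{r>T}\frac{\mathcal C(x,T)}{1+T+r}\,dx+\int_{r<T}\frac{(2rLu+u)^2}{1+2r}\Big|_{t=r}dx\lesssim E_1 .
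\]
The first term gives
\begin{equation}\label{ext}
 \int_{r>T}F(x,T)\,dx\lesssim T^{-1},\qquad T\geq1 .
\end{equation}
By \eqref{flux}, the integral of $e_-$ over the cone $t=r$ is at most $E$. Since $p<3$, the function $(1+r)^{-(p+1)/(p-1)}$ is integrable on $\R^2$. H\"older's inequality therefore bounds the integral of $u^2/(1+r)$ over the cone. Altogether,
\begin{equation}\label{cone}
 \int_{\R^2}\Big((1+t)|Lu|^2+\frac{u^2}{1+t}+|\sn u|^2+F\Big)\Big|_{t=r}dx\lesssim1 .
\end{equation}

\paragraph{Step 2: a multiplier inside the cone}
In the region $t\ge r$ use the coordinates
\[
 \lambda=t+1-x_1,\qquad\zeta=\frac{(t+1)^2-r^2}\lambda,\qquad y=\frac{x_2}\lambda .
\]
There $\lambda,\zeta\ge1$ and $2(t+1)=\lambda(1+y^2)+\zeta$. The Minkowski metric and volume form are
\[
 -dt^2+dx^2=-d\lambda\,d\zeta+\lambda^2dy^2,\qquad dx\,dt=\tfrac12\lambda\,d\lambda\,d\zeta\,dy .
\]
In particular $\partial_\lambda$ and $\partial_\zeta$ are future-directed null vectors. The function $w=\lambda^{1/2}u$ solves
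\begin{equation}\label{weq}
 4w_{\lambda\zeta}-\lambda^{-2}w_{yy}+\lambda^{-q}|w|^{p-1}w=0 .
\end{equation}

Let $n=q+1$ and $\nu=n\sqrt{1-q}$. We have $\nu^2-1=q(1-q-q^2)$, so $\nu>1$ exactly when $p<\sqrt5$. Put
\[
 \beta=\frac{\nu-1}{n^2-1}\in(0,1),\qquad\alpha=q+\nu\beta,\qquad c=\frac{\nu\beta}{1-\beta},\qquad d=\frac{\nu\beta}n .
\]
From $\nu=1+(n^2-1)\beta$ and $\nu^2=n^2(1-q)$ we get $1-\alpha=(1-q)(1-\beta)/\nu>0$. Consequently
\begin{equation}\label{param}
 c(1-\beta)=nd=\alpha-q,\qquad\beta c(1-\alpha)=d^2,\qquad\alpha-\beta=q+\frac{(\nu-1)^2}{n^2-1}=\gamma_p .
\end{equation}
Define
\[
 \mu=\lambda^{\alpha-1}\zeta^{-\beta},\qquad D=w_\lambda+\frac{d\,w}\lambda,\qquad H=\frac{w_y^2}{2\lambda^2}+\lambda^{-q}F(w).
\]
We multiply \eqref{weq} by $\mu(\lambda D+c\zeta w_\zeta)$. Since $w_{\lambda\zeta}=D_\zeta-d\,w_\zeta/\lambda$, the first term contributes
\begin{align*}
 4\mu\lambda Dw_{\lambda\zeta}&=\partial_\zeta(2\mu\lambda D^2)+2\beta\mu\tfrac\lambda\zeta D^2-4d\mu Dw_\zeta,\\
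 4c\mu\zeta w_\zeta w_{\lambda\zeta}&=\partial_\lambda(2c\mu\zeta w_\zeta^2)+2c(1-\alpha)\mu\tfrac\zeta\lambda w_\zeta^2 .
\end{align*}
Applying the product rule to the other two terms, we arrive at
\begin{equation}\label{Kid}
 \partial_\lambda K^\lambda+\partial_\zeta K^\zeta+\partial_yK^y+\mu\mathcal R=0 .
\end{equation}
Here
\[
 K^\lambda=\mu(2c\zeta w_\zeta^2+\lambda H),\quad K^\zeta=\mu(2\lambda D^2+c\zeta H),\quad K^y=-\mu\lambda^{-2}w_y(\lambda D+c\zeta w_\zeta),
\]
and
\begin{align*}
 \mathcal R={}&2\Big[\beta\frac\lambda\zeta D^2-2dDw_\zeta+c(1-\alpha)\frac\zeta\lambda w_\zeta^2\Big]+\big[2-\alpha-c(1-\beta)+2d\big]\frac{w_y^2}{2\lambda^2}\\
 &+\big[q-\alpha-c(1-\beta)+(p+1)d\big]\lambda^{-q}F(w).
\end{align*}
By \eqref{param}, the first bracket is a perfect square. The second equals $2-2\alpha+q+2d>0$. The third vanishes, because $p+1=2n$. Thus $\mathcal R\ge0$.

\paragraph{Step 3: the boundary terms}
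Let $\mathcal K$ be the vector field with components $\lambda^{-1}(K^\lambda,K^\zeta,K^y)$. Then \eqref{Kid} says that $\dv\mathcal K\le0$. Introduce a future-directed causal field $X$ and a one-form $\xi$ by
\[
 X=\mu(\lambda\partial_\lambda+c\zeta\partial_\zeta),\qquad \xi(V)=Vu+\Big(d+\frac12\Big)\frac{V\lambda}{\lambda}\,u .
\]
The components of $\xi$ are $\lambda^{-1/2}(D,w_\zeta,w_y)$. Comparing components, we find
\[
 \mathcal K=-\xi(X)\,\xi^\sharp+\Big(\frac12\langle\xi,\xi\rangle+F(u)\Big)X,
\]
where $\sharp$ and $\langle\cdot,\cdot\rangle$ refer to the Minkowski metric. This is the usual energy current along $X$, with $\xi$ in place of the differential of $u$. In particular $\mathcal K^0\ge X^0F$. Integrating over $\{r<t<T\}$ gives
\begin{equation}\label{Kint}
 \int_{r<T}X^0F\Big|_{t=T}dx\le\int_{r<T}(\mathcal K^0-\mathcal K^r)\Big|_{t=r}dx .
\end{equation}

Write $X=X_1L+X_2\underline L+X_3\sn$. Causality means $X_1,X_2\ge0$ and $X_3^2\le4X_1X_2$. Hence
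\begin{align*}
 \mathcal K^0-\mathcal K^r&=X_1\xi(L)^2+X_3\xi(L)\xi(\sn)+X_2\big(\xi(\sn)^2+2F\big)\\
 &\le2X_1\xi(L)^2+2X_2\big(\xi(\sn)^2+F\big).
\end{align*}
We estimate the coefficients on the cone $t=r$. Since $\mu\le1$,
\[
 X_1\le X^0=\tfrac12\mu\big(\lambda(1+y^2)+c\zeta\big)\lesssim1+t .
\]
Next apply $X$ to $\lambda\zeta=(t+1-r)(t+1+r)$, and use $X(t+r)\ge0$. On the cone this gives
\[
 (1+c)\mu(2t+1)\ge(2t+1)X(t-r)=2(2t+1)X_2,
\]
so $X_2\lesssim1$. Finally, on the cone we have $\lambda=1+tL\lambda$, $0\le L\lambda\le2$ and $|\sn\lambda|^2\le2L\lambda$. Therefore
\[
 \frac{L\lambda}\lambda\lesssim\frac1{1+t},\qquad\frac{|\sn\lambda|^2}{\lambda^2}\lesssim\frac1{1+t}.
\]
It follows that $\mathcal K^0-\mathcal K^r$ is bounded by a constant times the integrand of \eqref{cone}. So the right side of \eqref{Kint} is bounded uniformly in $T$.

On $\{t=T,\ r<T,\ x_1\le0\}$ we have $\lambda\ge T+1$ and $\zeta\le2(T+1)$. Hence $X^0\ge\frac12\lambda^\alpha\zeta^{-\beta}\gtrsim T^{\gamma_p}$ there. The other half of the disc is handled by reflecting $x_1$. Since $\gamma_p<\alpha<1$, combining this with \eqref{ext} gives
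\[
 P(T)\lesssim T^{-\gamma_p},\qquad T\ge1 .
\]

\paragraph{Step 4: conclusion}
Use \eqref{conf1} with $\gamma=1$. Since $M_1(t)\lesssim E_1$ by \eqref{hardy}, we get $Y(t)^2\lesssim t^{-1}+t^{-\gamma_p}$ for all $t>0$. Lemma \ref{QY} then gives $E_-(T)\le Q(T)\lesssim T^{-\gamma_p}$ for $T\ge1$. The remaining estimate follows from \eqref{delay}. \qed

\section{Scattering Theory of Non-radial Solutions}
Near the light cone the angular derivative decays, although the radial derivative does not. Wei and Yang \cite{WY2} exploit this through a logarithmic Sobolev inequality. We use \eqref{GN} instead, which needs no second derivatives.

\begin{lemma}\label{Lm}
Suppose that $Q(t)\lesssim t^{-\kappa}$ for $t\ge1$, where $\kappa>0$. Then for $t\ge1$ and $p+1\le m<\infty$,
\begin{equation}\label{Lm1}
 \int|u|^m\,dx\lesssim t^{-\kappa(m-p+3)/4}.
\end{equation}
If $u$ is radial, then also
\begin{equation}\label{Lm2}
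 \|u(t)\|_{2p}^p\lesssim t^{-\frac{\kappa(p+1)}4}+t^{-\frac{p-1+\kappa(p+1)}{p+3}}.
\end{equation}
\end{lemma}
\begin{proof}
Take a finite smooth partition of unity $\{\phi_j\}$ of $\R^2$ with the following properties.
\begin{itemize}
\item $\phi_0$ is supported in $r\le\frac12$ and equals $1$ for $r\le\frac14$.
\item $\phi_1$ is supported in $r\ge2$ and equals $1$ for $r\ge3$.
\item Each other $\phi_j$ is supported in a sector of opening at most $1$ of the annulus $\frac14\le r\le3$.
\end{itemize}
Let $f_j=\phi_j(x/t)u$. Then $\|f_j\|_{p+1}^{p+1}\lesssim t^{-\kappa}$.

For $j=0,1$, the definition of $Q$ gives $\|\nabla f_j\|_2^2\lesssim t^{-\kappa}$. By \eqref{GN},
\begin{equation}\label{inner}
 \|f_j\|_m^m\lesssim t^{-\kappa(m-p+1)/2},\qquad j=0,1,
\end{equation}
which is at least as good as \eqref{Lm1}. For the other $j$, use the coordinates $(r,t\theta)$, whose Jacobian is comparable to $1$. We have $\|\partial_rf_j\|_2^2\lesssim1$ and $\|t^{-1}\partial_\theta f_j\|_2^2\lesssim t^{-\kappa}$. So \eqref{GN} gives $\|f_j\|_m^m\lesssim t^{-\kappa-\kappa(m-p-1)/4}$. This proves \eqref{Lm1}.

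In the radial case, use \eqref{inner} with $m=2p$ for the region $r\le t/4$. In the region $r\ge t/4$, \eqref{rad} gives
\[
 \int_{r\ge t/4}|u|^{2p}dx\lesssim\big(t^{-1}P^{1/2}\big)^{\frac{2(p-1)}{p+3}}P\lesssim t^{-\frac{2(p-1)+2\kappa(p+1)}{p+3}}.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{T3}(a)}
The condition $p>2\sqrt5-1$ is equivalent to $\frac8{p+3}<\kappa_p$. After decreasing $\kappa$, we may assume $\kappa<\kappa_p$. By \eqref{Qdecay} and \eqref{Lm1},
\[
 \|u(t)\|_{2p}^p\lesssim(1+t)^{-\kappa(p+3)/8},
\]
which is integrable. Thus $|u|^{p-1}u\in L^1([0,\infty);L^2)$, and Duhamel's formula gives scattering in $\dot H^1\times L^2$. \qed

\paragraph{Proof of Theorem \ref{T3}(b)}
For $p>1+\sqrt8$ both thresholds are less than $\kappa_p$, so we may again assume $\kappa<\kappa_p$. By part (a) and interpolation, it suffices to treat $s=s_p$. Let $\ell=\frac32(p-1)$ and $N=|u|^{p-1}u$.

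We first show that $u\in L^\ell(\R^2\times[0,\infty))$. If $p\ge5$, then $\ell\ge p+1$, and \eqref{Lm1} gives $\int|u|^\ell dx\lesssim(1+t)^{-\kappa(p+3)/8}$, which is integrable. If $p<5$, then $\ell<p+1$. We have
\[
 \int(1+t+r)^\kappa|u|^{p+1}dx\lesssim1,
\]
by Theorem \ref{T1}(c) for $r\le2t+1$ and by \eqref{flux} for $r>2t+1$. The condition $\kappa>\frac4{p-1}$ means that $\frac{(\kappa+2)\ell}{p+1}>3$. H\"older's inequality therefore gives the integrable bound
\[
 \int|u|^\ell dx\lesssim(1+t)^{2-(\kappa+2)\ell/(p+1)}.
\]
In both cases $u$ is also bounded in $L^m_x$ for every finite $m\ge\ell$.

Let $m_0=\frac{2(p-1)}{p+1}\in(1,2)$, so that $L^{m_0}\subset\dot H^{s-1}$. Since $\kappa>\frac4{p-1}$, H\"older's inequality shows that $\nabla u_0,u_1\in L^{m_0}$. So the data lie in $\dot H^s\times\dot H^{s-1}$. Since $pm_0\ge\ell$, we also have $N\in L^\infty_t\dot H^{s-1}$. By Proposition \ref{str}, all Strichartz norms of $u$ at regularity $s$ are finite on bounded time intervals.

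We now choose a norm $W$ for the solution and a norm $W^*$ for the forcing term. If $p\ge5$, let
\[
 \|u\|_W=\big\||\nabla|^{s-\frac12}u\big\|_{L^6L^6},\qquad\|N\|_{W^*}=\big\||\nabla|^{s-\frac12}N\big\|_{L^{6/5}L^{6/5}}.
\]
If $p<5$, then $\frac14<s<\frac12$, and we let
\[
 W=L^{3/s}L^{6/(3-4s)},\qquad W^*=L^{3/(2+s)}L^{6/(7-4s)}.
\]
Proposition \ref{str} applies to both choices, and in both cases
\[
 \|N\|_{W^*}\lesssim\|u\|_{L^\ell_{x,t}}^{p-1}\|u\|_W .
\]
In the second case this is H\"older's inequality. In the first case we also use the fractional chain rule of \cite{CW}, in the form $\||\nabla|^\sigma N\|_{6/5}\lesssim\|u\|_\ell^{p-1}\||\nabla|^\sigma u\|_6$ for $0\le\sigma<1$.

Choose $t_0$ so that the $L^\ell$ norm of $u$ on $[t_0,\infty)$ is small. Proposition \ref{str} then bounds $\|u\|_{W([t_0,T])}$ uniformly in $T$. Hence $N\in W^*([t_0,\infty))$. One more application of Proposition \ref{str} shows that $\mathbf S_L(-t)(u,u_t)$ is Cauchy in $\dot H^s\times\dot H^{s-1}$ as $t\to+\infty$. \qed

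\section{Scattering Theory of Radial Solutions and Optimality}
The following lower bound is in the spirit of Glassey's non-scattering argument \cite{Gl}. It does not need radial symmetry.

\begin{lemma}\label{lower}
Let $p>1$, and let $u$ be a nonzero finite-energy solution that scatters in $\dot H^1\times L^2$. Then there are $R,c>0$ such that for all large $t$,
\[
 \int_{|r-t|<R}|u(x,t)|^{p+1}dx\ge ct^{-q}.
\]
\end{lemma}
\begin{proof}
The limiting free wave is nonzero, since otherwise Theorem \ref{T1}(b) would give $E=0$. Let $G$ be its radiation field from Proposition \ref{radiation}. Choose $R$ and $g\in C_c^\infty((-R,R)\times\mathbb S^1)$ with $\iint Gg\ne0$. Then
\[
 \iint r^{1/2}u_r\,g(r-t,\theta)\,dr\,d\theta\longrightarrow\iint Gg\ne0 .
\]
By integration by parts and H\"older's inequality, the left side is at most
\[
 Ct^{1/2}\iint_{|r-t|<R}|u|\,dr\,d\theta\le C't^{1/2}\Big(t^{-1}\int_{|r-t|<R}|u|^{p+1}dx\Big)^{\frac1{p+1}}
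\]
in absolute value. Since $\frac{p+1}2-1=q$, the lemma follows.
\end{proof}

\paragraph{Proof of Theorem \ref{T4}}
If $p>3$, then $\frac4{p+1}<\kappa_p$, so we may assume $\kappa<\kappa_p$ and use \eqref{Qdecay}. Both terms in \eqref{Lm2} are integrable on $[1,\infty)$ exactly when $\kappa>\frac4{p+1}$. Thus $|u|^{p-1}u\in L^1L^2$, and $u$ scatters.

If $p\le3$, then $t^{-q}$ is not integrable at infinity. For a nonzero scattering solution, Lemma \ref{lower} would contradict the second inequality in \eqref{strip}. \qed

\paragraph{Proof of Theorem \ref{T1}(d)}
First let $p\ge5$. Take smooth data supported in $r\le1$ whose conserved angular momentum $\mathcal A=\int u_t\,\Omega u\,dx$ is nonzero. The solution is supported in $r\le t+1$, so
\[
 |\mathcal A|\le(2E)^{1/2}(t+1)\|\sn u(t)\|_2 .
\]
Hence $E_-(t)\gtrsim t^{-2}$ for large $t$.

Next let $3<p<5$. Any nonzero radial smooth compactly supported data give a scattering solution, by Theorem \ref{T4}. Lemma \ref{lower} gives $E_-(t)\ge P(t)\gtrsim t^{-q}$ for large $t$.

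Finally let $p=3$, and take the same radial data. Suppose that $E_-(t)\lesssim t^{-\kappa}$ for some $\kappa>1$. Fix $1<\gamma<\min\{\kappa,2\}$. The right side of \eqref{conf1} is then bounded in $T$, so Lemma \ref{QY} gives $Q(t)\lesssim t^{-\gamma}$ for $t\geq1$. Since $\gamma>1=\frac4{p+1}$, \eqref{Lm2} shows that $u$ scatters. This contradicts Theorem \ref{T4}. \qed

\end{document}
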